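\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Certain quasidiagonal operators]{A short proof of the coordinate free characterization of certain quasidiagonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two results of Boedihardjo: (i) the members of a bounded family of operators with disjoint essential spectra are all direct summands of one separably acting operator, up to unitary equivalence and compact perturbation, exactly when all but countably many of them are quasidiagonal, and (ii) the resulting characterization of quasidiagonality for operators whose essential spectrum lies on the unit circle. The approximation argument of the original proof, which came from Banach space theory, is replaced by an orthogonality relation.
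\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Fix a complex Hilbert space $\mathcal{H}$ of countably infinite dimension. Operators are bounded and linear. We write $\mathcal{B(H)}$ for the operators on $\mathcal{H}$ and $\mathcal{K(H)}$ for the compact ones.

Boedihardjo \cite{Boedihardjo} found that quasidiagonality can be detected by the existence of a universal operator. His proof transfers to operator theory the argument by which Johnson and Szankowski \cite{Johnson} showed that no separable Banach space is complementably universal for the separable Banach spaces. The aim of this note is to show that on Hilbert space this argument can be replaced by a single observation:

{\it Two reducing subspaces on which an operator has disjoint essential spectra are orthogonal, provided that one of them contains no nonzero finite dimensional reducing subspace.}

Together with the fact that an orthonormal set in $\mathcal{H}$ is countable, this leads to
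\begin{enumerate}[(I)]
\item the main theorem on universal operators in \cite{Boedihardjo}, namely Theorem 2.2 there, in its full generality (Theorem \ref{main} below); and
\item the coordinate free characterization \cite[Corollary 2.6]{Boedihardjo} of the quasidiagonal operators with essential spectrum in the unit circle (Corollary \ref{circle} below).
\end{enumerate}
The results of \cite[Section 3]{Boedihardjo} on similarity orbits and unitary orbits are independent of these and are not considered here.

The only earlier proof of (I) known to us is the original one. It first characterizes block diagonality by the strong approximability of the identity by self-adjoint compact operators in the commutant \cite[Proposition 1.3]{Boedihardjo}. It then assigns to each non-quasidiagonal operator a finite set of test vectors and a tolerance that witness the failure of such approximation, makes the number of vectors and the tolerance uniform on an uncountable subfamily, and reaches a contradiction from two nearby sets of test vectors \cite[Lemma 2.5]{Boedihardjo}. None of these steps is needed below.

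Several ingredients of our proof do come from earlier work. Multiplying two reducing projections and applying Rosenblum's theorem to get a compact operator in the commutant is an idea of \cite{Boedihardjo}, modeled on \cite{Johnson}. Passing to the eigenspaces of such an operator is classical, and it occurs in the proof of \cite[Proposition 1.3]{Boedihardjo}, which is credited there to W.~B. Johnson. Orthogonal subspaces are counted in \cite[Section 2]{Boedihardjo} in the special case of scalar operators and exact unitary equivalence. Splittings of an operator into a part with a given property and a part entirely free of it were studied systematically by Brown, Fong and Hadwin \cite{Brown}. What we add is the step of splitting off the finite dimensional blocks \emph{first}. The compact operator is then forced to be zero, and the counting argument proves the general case.

The rest of this section fixes terminology and proves the one known lemma that we need. Section \ref{s2} contains the proofs of (I) and (II). Beyond the definitions, we use only Liouville's theorem and textbook facts about compact and Fredholm operators.

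\subsection*{A. Reducing parts and compalence}
All subspaces are closed and all projections are orthogonal. A subspace $\mathcal{M}$ \emph{reduces} $T$ if it is invariant under both $T$ and $T^{*}$, or equivalently, if the projection onto $\mathcal{M}$ commutes with $T$ and $T^{*}$. In that case $T|_{\mathcal{M}}$ is called a \emph{reducing part} of $T$. Two operators $T_{1},T_{2}$ are \emph{compalent} \cite{Pearcy} if $T_{2}-WT_{1}W^{*}$ is compact for some unitary $W$ between their underlying spaces.

Following Halmos \cite{Halmos}, we call an operator on a separable infinite dimensional space \emph{block diagonal} if the space is an orthogonal direct sum of finite dimensional reducing subspaces, and \emph{quasidiagonal} if it differs from a block diagonal operator by a compact one. Thus any operator compalent to a block diagonal operator is quasidiagonal.

\subsection*{B. Essential spectra}
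The \emph{essential spectrum} $\sigma_{e}(T)$ is the spectrum of the image $\pi(T)$ of $T$ in the Calkin algebra $\mathcal{B(H)}/\mathcal{K(H)}$. It is nonempty and invariant under compalence. Since a direct summand of a Fredholm operator is Fredholm,
\begin{equation}\label{inclusion}
\sigma_{e}(T|_{\mathcal{M}})\subset\sigma_{e}(T)
\end{equation}
for each infinite dimensional subspace $\mathcal{M}$ that reduces $T$.

The next lemma is due to Rosenblum \cite{Rosenblum}. We include the standard resolvent proof.
\begin{lemma}\label{rosenblum}
Let $T_{1},T_{2}$ act on separable infinite dimensional Hilbert spaces $\mathcal{H}_{1},\mathcal{H}_{2}$, with $\sigma_{e}(T_{1})\cap\sigma_{e}(T_{2})=\emptyset$. Then every operator $A:\mathcal{H}_{1}\to\mathcal{H}_{2}$ satisfying $AT_{1}=T_{2}A$ is compact.
\end{lemma}
\begin{proof}
Identify both spaces with $\mathcal{H}$, and put $a=\pi(A)$ and $t_{j}=\pi(T_{j})$. Since $(z-t_{2})a=a(z-t_{1})$, the holomorphic functions $a(z-t_{1})^{-1}$ and $(z-t_{2})^{-1}a$ agree where both are defined. Their domains cover $\mathbb{C}$, so together they define an entire function, which tends to $0$ at infinity. By Liouville's theorem it vanishes. Hence $a=0$.
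\end{proof}

\section{Universal operators and orthogonal subspaces}\label{s2}
Say that $T\in\mathcal{B(H)}$ is \emph{universal} for a set $\mathcal{C}\subset\mathcal{B(H)}$ if each member of $\mathcal{C}$ is compalent to some reducing part of $T$. The following question is Problem 3 of \cite{Boedihardjo}.
\begin{problem}\label{problem}
Which norm bounded subsets of $\mathcal{B(H)}$ have a universal operator?
\end{problem}
For sets of quasidiagonal operators there is no obstruction.
\begin{theorem}[\cite{Boedihardjo}, Theorem 2.1]\label{universal}
For each $r>0$, some block diagonal operator $B$ with $\|B\|\leq r$ is universal for the quasidiagonal operators of norm at most $r$.
\end{theorem}
\begin{proof}
Let $B$ be the direct sum of the countably many square matrices that have entries in $\mathbb{Q}+i\mathbb{Q}$ and norm at most $r$.

Let $S=K+\bigoplus_{k\geq 1}D_{k}$ have norm at most $r$, where $K$ is compact and $D_{k}$ acts on the range of a nonzero finite rank projection $P_{k}$. Fix an orthonormal basis of each $P_{k}\mathcal{H}$. The matrix $S_{k}=P_{k}S|_{P_{k}\mathcal{H}}$ has norm at most $r$, so infinitely many summands of $B$ of the same size lie within $1/k$ of it. We may therefore choose distinct summands $B_{1},B_{2},\ldots$ with $\|S_{k}-B_{k}\|<1/k$. As $K$ is compact and $P_{k}\to 0$ strongly,
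\[\|D_{k}-B_{k}\|\leq\|P_{k}KP_{k}\|+1/k\to 0.\]
Hence $S-\bigoplus_{k}B_{k}=K+\bigoplus_{k}(D_{k}-B_{k})$ is compact, and $\bigoplus_{k}B_{k}$ is unitarily equivalent to a reducing part of $B$.
\end{proof}
\begin{remark}
This is the construction of \cite{Boedihardjo}, with the details written out. Direct sums of dense sets of matrices are much older. An earlier use by Herrero is noted in \cite{Boedihardjo}, and one by Hadwin in \cite[Section 2]{Courtney}.
\end{remark}
The main theorem answers Problem \ref{problem} when the essential spectra are disjoint.
\begin{theorem}[\cite{Boedihardjo}, Theorem 2.2]\label{main}
Let $\mathcal{C}$ be a norm bounded subset of $\mathcal{B(H)}$ whose distinct members have disjoint essential spectra. Then the following are equivalent.
\begin{enumerate}[(i)]
\item Some $T\in\mathcal{B(H)}$ is universal for $\mathcal{C}$.
\item At most countably many members of $\mathcal{C}$ fail to be quasidiagonal.
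\end{enumerate}
\end{theorem}
The proof rests on the observation stated in the introduction.
\begin{lemma}\label{orthogonal}
Let $\mathcal{M}$ and $\mathcal{N}$ be infinite dimensional reducing subspaces for $T\in\mathcal{B(H)}$ such that
\begin{enumerate}[(a)]
\item $\mathcal{M}$ contains no nonzero finite dimensional reducing subspace for $T$, and
\item $\sigma_{e}(T|_{\mathcal{M}})\cap\sigma_{e}(T|_{\mathcal{N}})=\emptyset$.
\end{enumerate}
Then $\mathcal{M}\perp\mathcal{N}$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the projections onto $\mathcal{M}$ and $\mathcal{N}$. Since $Q$ commutes with $T$, Lemma \ref{rosenblum} applies to $Q|_{\mathcal{M}}:\mathcal{M}\to\mathcal{N}$ and shows that $QP$ is compact. Thus
\[K=(QP)^{*}(QP)=PQP\]
is a positive compact operator that commutes with $T$ and $T^{*}$ and has range in $\mathcal{M}$. If $K\neq 0$, then $\ker(K-\|K\|I)$ is a nonzero finite dimensional subspace of $\mathcal{M}$ that reduces $T$, contrary to (a). So $K=0$, that is, $QP=0$.
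\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{C}_{0}$ be the set of non-quasidiagonal members of $\mathcal{C}$.

(i)$\Rightarrow$(ii). For $S\in\mathcal{C}_{0}$, let $T|_{\mathcal{H}_{S}}$ be a reducing part of $T$ compalent to $S$. Choose a maximal family (possibly empty) of mutually orthogonal, nonzero, finite dimensional subspaces of $\mathcal{H}_{S}$ that reduce $T$, and let $\mathcal{M}_{S}$ be the orthogonal complement in $\mathcal{H}_{S}$ of their span. Then $\mathcal{M}_{S}$ reduces $T$ and, by maximality, contains no nonzero finite dimensional reducing subspace. Also $\mathcal{M}_{S}\neq\{0\}$, for otherwise $T|_{\mathcal{H}_{S}}$ would be block diagonal and $S$ would be quasidiagonal. In particular $\mathcal{M}_{S}$ is infinite dimensional, and by \eqref{inclusion},
\[\sigma_{e}(T|_{\mathcal{M}_{S}})\subset\sigma_{e}(T|_{\mathcal{H}_{S}})=\sigma_{e}(S).\]
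By Lemma \ref{orthogonal}, the nonzero subspaces $\mathcal{M}_{S}$, $S\in\mathcal{C}_{0}$, are mutually orthogonal. Since $\mathcal{H}$ is separable, $\mathcal{C}_{0}$ is countable.

(ii)$\Rightarrow$(i). Let $r>0$ bound the norms in $\mathcal{C}$, and take $B$ from Theorem \ref{universal}. The operator $B\oplus\bigoplus_{S\in\mathcal{C}_{0}}S$ is bounded and acts on a separable infinite dimensional space. Any unitarily equivalent operator on $\mathcal{H}$ is universal for $\mathcal{C}$.
\end{proof}
\begin{remark}
As noted in \cite{Boedihardjo}, it is enough to assume that $\|\pi(S)\|<r$ for some fixed $r$ and all $S\in\mathcal{C}$. Indeed, each $S$ can then be replaced by a compact perturbation of norm less than $r$, and this affects neither the essential spectra nor conditions (i) and (ii).
\end{remark}
We finish with the characterization announced in (II) and its application to the shift. Both are deduced as in \cite{Boedihardjo}.
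\begin{corollary}[\cite{Boedihardjo}, Corollary 2.6]\label{circle}
Suppose that the essential spectrum of $T_{0}\in\mathcal{B(H)}$ lies in the unit circle. Then $T_{0}$ is quasidiagonal exactly when $\{\alpha T_{0}:0\leq\alpha\leq 1\}$ has a universal operator.
\end{corollary}
\begin{proof}
The set $\sigma_{e}(\alpha T_{0})$ is a nonempty subset of $\{z:|z|=\alpha\}$. So the operators $\alpha T_{0}$ are distinct and have disjoint essential spectra. If $T_{0}$ is quasidiagonal, then all of them are. If it is not, then none of the uncountably many with $\alpha>0$ is. Now apply Theorem \ref{main}.
\end{proof}
\begin{corollary}[\cite{Boedihardjo}, Corollary 2.7]\label{shift}
If $U$ is the unilateral shift, then $\{\alpha U:0\leq\alpha\leq 1\}$ has no universal operator. Consequently, neither does the closed unit ball of $\mathcal{B(H)}$.
\end{corollary}
\begin{proof}
A block diagonal operator $D$ satisfies $\dim\ker D=\dim\ker D^{*}$, because each of its blocks does. Every compact perturbation of $U$ is Fredholm of index $-1$, so $U$ is not quasidiagonal. Since $\pi(U)$ is unitary, Corollary \ref{circle} applies.
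\end{proof}

\end{document}
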